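\documentclass{amsart}
\usepackage{amssymb,amscd,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
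\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}
\setcounter{tocdepth}{1}

\title[An index theorem for arbitrary corners]{A topological index theorem for manifolds with arbitrary corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a topological index theorem for every compact manifold with corners, with no assumption on its faces. The index lies in the $K$-homology of an orbifold cone complex, which we identify with the $K$-theory of the groupoid $C^*$-algebra. As applications, we obtain a cohomological formula for the index in every codimension, and we determine exactly which elliptic operators become invertible, or Fredholm, after a smoothing perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The index of an elliptic operator on a closed connected manifold has two basic properties. It is computed from the principal symbol by a topological construction \cite{AS}, and it vanishes exactly when some smoothing perturbation of the operator is invertible. Monthubert and Nistor \cite{MN} extended both properties to the interior $M_0$ of a compact manifold with corners $M$, regarded as a manifold with poly-cylindrical ends. In that setting the index is a map
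\[
\ind_a:K^*(A^*)\to K_*(C^*(M)),
\]
where $A$ is the $b$-tangent bundle and $C^*(M)$ is the closure of the smoothing operators of the $b$-calculus. Their index theorem assumes that the hyperfaces of $M$ are embedded. Their perturbation theorem assumes in addition that $M$ has no vertices, that is, no faces of dimension zero. We remove both assumptions.

Several results have been obtained since \cite{MN}. For embedded faces, Carrillo Rouse, Lescure, and Vel\'asquez \cite{CL1,CLV} identified $K_*(C^*(M))$ rationally with conormal homology, which goes back to Bunke \cite{Bunke}. Schick and Vel\'asquez \cite{SV} identified it with the reduced $K$-homology of the dual complex of $M$. The index itself was computed face by face in \cite{CL2} for corners of codimension at most three, and higher codimension was left for future work; see \cite{Thiry} for families in codimension at most two. It is also known that the index is the obstruction to a Fredholm perturbation after stabilization \cite{NSS,CLV}.

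The work closest to ours is that of Nazaikinskii, Savin, and Sternin \cite{NSS}, who describe $K_*(C^*(M))$ and the vanishing of the index through the $K$-homology of a dual space. They assume that the normal bundles of all faces are trivial, and they point out that otherwise a noncommutative algebra should replace the dual space. The difficulty is that a loop in a face $F$ may permute the local hyperfaces through $F$. We denote the resulting monodromy group by $W_F$. If some $W_F$ is non-trivial, then $M$ has no classifying space in the sense of \cite{MN}, and its groupoid is not Hausdorff.

Our results are as follows. A face $F$ of codimension $k$ gives a cone $[0,\infty)^k$ with an action of $W_F$. These cones fit together into an orbifold complex $T_M$, whose $K$-homology $K^{\orb}_*(T_M)$ we define by means of an explicit algebra of matrix-valued functions. The logarithms of the distances to the nearby hyperfaces give a push-forward $\Log_*$. Theorem \ref{thm.main} states that, for every compact connected $M$, there is a commutative diagram
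\begin{equation}\label{diag}
\begin{CD}
K^*(A^*) @>{\ind_a}>> K_*(C^*(M))\\
@V{\PD}V{\simeq}V @V{\simeq}V{\Theta}V\\
K_*(M,\partial M) @>{\Log_*}>> K_*^{\orb}(T_M),
\end{CD}
\end{equation}
in which $\PD$ is Poincar\'e duality. When all the groups $W_F$ are trivial, this is essentially the description given in \cite{NSS}. The general case is different in substance: Theorem \ref{thm.example} produces an operator with non-zero index on a manifold for which the underlying space of $T_M$ has zero $K$-homology.

We give two applications, both new even for embedded faces. First, in any codimension, the index of $\sigma\in K^0(A^*)$ is represented, modulo torsion, by the conormal cycle
\[
\sum_F\Big(\int_{A^*|_F}\ch(\sigma)\Td(A\otimes\C)\Big)F
\]
(Theorem \ref{thm.formula}). Second, Theorem \ref{thm.perturb} gives a necessary and sufficient condition for an elliptic operator to have an invertible, or a Fredholm, smoothing perturbation, without stabilization. The condition is the vanishing of the index if $M$ has no vertices or if the bundles have rank at least $\frac12\dim M$. This bound on the rank is sharp, so the Fredholm perturbation property of \cite{CL1,CL2} is strictly stronger than its stable version.

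The paper is arranged as follows. Section \ref{s.basic} recalls the groupoid and its analytic index, and Section \ref{s.top} defines the topological index. In Section \ref{s.dual} we construct $\Theta$ and prove that it is an isomorphism, using the filtration by faces of Melrose and Nistor \cite{MeN}. In Section \ref{s.main} we prove the index theorem by a double deformation, a device taken from \cite{MN}. Sections \ref{s.formula} and \ref{s.perturb} contain the applications, and Section \ref{s.example} contains the example.

\section{Basic definitions}\label{s.basic}

\subsection{Manifolds with corners}
\emph{Throughout, $M$ is a connected manifold with corners of dimension $n$ with finitely many faces.} By a face we mean a connected open face. We allow $M$ to be non-compact, so that we can remove faces from it.

A \emph{chart centered at} a point $x$ of depth $k$ is an open set $O\simeq[0,1)^k\times(-1,1)^{n-k}$ in which $x=0$. We write $\rho_1,\dots,\rho_k$ for the first coordinates. They are indexed by the set $S_x$ of local hyperfaces through $x$. For $y\in O$ we obtain a \emph{chart inclusion}
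\[
S_y=\{i:\rho_i(y)=0\}\subset S_x .
\]
In this way the sets $S_x$, for $x$ in a face $F$, form a finite covering of $F$. Let $W_F$ be its monodromy group, a group of permutations of $S_x$, and let $\wt F\to F$ be the associated connected regular covering with group $W_F$. If the hyperfaces are embedded, every $W_F$ is trivial.

\subsection{The groupoid}
Let $G=G(M)$ be the $d$-connected component of Monthubert's groupoid \cite{Mon}. An arrow $g$ from $y$ to $x$ exists only if $x$ and $y$ lie in the same face $F$. It is a linear isomorphism $N_yF\to N_xF$ that identifies the inward quadrants, and for which the induced bijection $g_*:S_y\to S_x$ is the transport along some path in $F$. Take charts $O'$ and $O$ centered at $x$ and $y$, with indices matched by $g_*$. Then a chart of $G$ around $g$ is
\begin{equation}\label{eq.chart}
\{(x',\lambda,y')\in O'\times\R^k\times O:\ \rho'_i(x')=e^{\lambda_i}\rho_i(y')\text{ for all } i\}.
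\end{equation}
The groupoid $G$ is locally Hausdorff, and its Lie algebroid is the $b$-tangent bundle $A$. For embedded faces it is the groupoid of \cite{MN}. For a face of codimension $k$ we have
\begin{equation}\label{eq.GF}
G|_F\simeq(\wt F\times\wt F\times\R^k)/W_F,\qquad
C^*(G|_F)\simeq\big(\cK(L^2\wt F)\otimes C_0(\R^{k*})\big)^{W_F}.
\end{equation}

We use full $C^*$-algebras, defined with half-densities, and put $C^*(M)=C^*(G)$. For a locally Hausdorff groupoid, $C_c$ is the span of the continuous functions with compact support in a Hausdorff open set \cite{Connes}. Crossed products and their Morita equivalences are available in this generality \cite{MW}, and an open invariant set of units gives the usual short exact sequence. The groupoid algebras and crossed products below are separable and, as one sees by cutting along faces, of type I. Their extensions are therefore semi-split. We write Kasparov products as compositions, and $K_*(X)=KK_*(C_0(X),\C)$.

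\subsection{The analytic index}
Suppose that a groupoid is fibered over $[0,1]$ and is a product over $(0,1]$. The evaluation $e_0$ has contractible kernel and is thus a $KK$-equivalence. We call $e_1\circ e_0^{-1}$ the \emph{deformation class} of the groupoid.

The \emph{analytic index} $\ind_a\in KK(C_0(A^*),C^*(M))$ is the deformation class of the tangent groupoid $G^{\tan}=A\times\{0\}\cup G\times(0,1]$. On symbols of elliptic operators it agrees with the index defined by a parametrix \cite{MP}.

Let $t\in KK(C_0(T^*M_0),\C)$ be the topological index of Atiyah and Singer, defined by an embedding of $M_0$ in a Euclidean space. We use their theorem in its $KK$-theoretic form: \emph{$t$ is the deformation class of the tangent groupoid of $M_0$.} See \cite[II.5]{Connes} and \cite{DLN}.

\section{The topological index}\label{s.top}

\subsection{The dual cone complex}
Fix an integer $\nu\ge n$. For a finite set $S$, put
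\[
C(S)=[0,\infty)^S,\qquad H(S)=\ell^2(\{0,\dots,\nu\}^S).
\]
If $S\subset S'$, extension by zero gives $C(S)\subset C(S')$ and $H(S)\subset H(S')$. It also makes $\End H(S)$ a corner of $\End H(S')$. These inclusions preserve the projection $p$ onto the basis vector indexed by the zero function. Write $C_x=C(S_x)$ and $H_x=H(S_x)$, and let $C_x^\circ$ be the interior of $C_x$.

Let $T_M$ be the space obtained by gluing the cones $C_x$ along all chart inclusions. It is the open cone over the dual complex of $M$, and it has one stratum $C_x^\circ/W_F$ for each face $F$.

\begin{definition}\label{def.A}
Let $\fA(M)$ be the $C^*$-algebra of families $f=(f_x)_{x\in M}$, with $f_x\in C_0(C_x,\End H_x)$, such that $f_x|_{C_y}=f_y$ for every chart inclusion $S_y\subset S_x$. We put
\[
K_*^{\orb}(T_M)=KK_*(\fA(M),\C).
\]
\end{definition}

\begin{lemma}\label{l.ext}
Let $F$ be a face of maximal codimension, $x\in F$, and $U=M\smallsetminus F$. Restriction gives an exact sequence
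\[
0\to J_F\to\fA(M)\to\fA(U)\to0,\qquad J_F=C_0(C_x^\circ,\End H_x)^{W_F}.
\]
\end{lemma}

\begin{proof}
The conditions between points of $F$ say that the $f_{x'}$, $x'\in F$, are obtained by transport from a single $W_F$-invariant function $f_x$. As $F$ is closed, it meets no chart centered in $U$. So the only other conditions involving $F$ prescribe $f_x$ on the proper faces of $C_x$ in terms of $f|_U$. For an element of $\fA(U)$, these prescriptions agree on intersections and are locally constant in $x\in F$. They therefore define a $W_F$-invariant function on $\partial C_x$, which we extend to $C_x$ and average. This proves surjectivity and identifies the kernel.
\end{proof}

The group $W_F$ permutes the injective maps $S_x\to\{0,\dots,\nu\}$ freely, so $H_x$ contains its regular representation. Hence $J_F$ is Morita equivalent to $C_0(C_x^\circ)\rtimes W_F$. Thus $K_*^{\orb}(T_M)$ is assembled from the equivariant $K$-homology groups of the open cones. In particular $\fA(M)$ is of type I, has finitely generated $K$-theory, and satisfies the universal coefficient theorem (UCT).

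We have $p\,\fA(M)\,p=C_0(T_M)$. If all the $W_F$ are trivial, this corner is full and $K_*^{\orb}(T_M)=K_*(T_M)$.

\subsection{Attaching collars}
Put
\[
Z=\{(x,s):x\in M,\ s\in C_x\},\qquad \cZ=Z\times\{0\}\ \sqcup\ M_0\times(0,1].
\]
Over a chart $O$ centered at $x$, we identify $\cZ$ with a closed subset of $O\times C_x\times[0,1]$ by
\[
(y,s,0)\mapsto(y,s,0),\qquad (y,u)\mapsto(y,-u\log\rho(y),u)\quad(u>0).
\]
A change of chart alters the middle coordinate by $O(u)$, locally uniformly in $y$. So we obtain a well defined locally compact Hausdorff topology on $\cZ$. The functions $\rho_i-s_i$, the remaining coordinates of $O$, and $u$ identify $\cZ|_O$ with $(-\infty,1)^k\times(-1,1)^{n-k}\times[0,1]$. Hence $\cZ$ is a topological manifold with boundary $Z\sqcup M_0$. The space $Z$ is $M$ with infinite collars attached, and it is piecewise smooth.

The groupoid $G$ acts on $Z$ by $g\cdot(y,s)=(x,g_*s)$, and on $M_0\times(0,1]$ through the first factor. In the chart \eqref{eq.chart} these actions are given by the single formula
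\begin{equation}\label{eq.action}
(x',\lambda,y')\cdot(y',s,u)=(x',s-u\lambda,u).
\end{equation}
Thus $G$ acts continuously on $\cZ$.

Let $\cD$ be the algebra of sections $(y,s)\mapsto a(y,s)\in\End H(\supp s)$ over $Z$ that vanish at infinity and that are continuous, over each chart centered at a point $x$, as functions with values in $\End H_x$. Since $\supp s$ can only grow near a given point, the fiber of $\cD$ at $(y,s)$ is all of $\End H(\supp s)$. Therefore $p\cD p=C_0(Z)$ is a full corner.

The bijections $g_*$ make $G$ act on $\cD$. This action is continuous, because in the chart \eqref{eq.chart} it is the identity on $\End H_x$, and it fixes $p$.

Each $f\in\fA(M)$ defines a multiplier of $\cD$, namely $(y,s)\mapsto f_y(s)$. Indeed, the compatibility conditions show that $f_y(s)\in\End H(\supp s)$, and that $f_y(s)=f_x(s)$ in a chart centered at $x$. This multiplier is $G$-invariant, and its product with an element of $C_0(M)$ lies in $\cD$.

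Let $\Gamma$ be one of the groupoids $G$, $A$, $G^{\tan}$, acting through its natural morphism to $G$. For $G^{\tan}$ we replace $Z$ and $\cD$ by their products with $[0,1]$. By invariance, $\fA(M)$ commutes with $C^*(\Gamma)$ in the multiplier algebra of $\cD\rtimes\Gamma$. Multiplication is therefore a homomorphism
\begin{equation}\label{eq.phi}
\varphi_\Gamma:C^*(\Gamma)\otimes\fA(M)\to\cD\rtimes\Gamma .
\end{equation}
Let $[\varphi_\Gamma]\in KK(C^*(\Gamma)\otimes\fA(M),C^*(\Gamma\ltimes Z))$ be its composition with the Morita equivalence given by $p$.

\subsection{Definition of the index}
Denote the pull-backs of $A^*$ by $A^*_Z$ and $A^*_{\cZ}$. The groupoid $A$ acts trivially on $Z$, so $C^*(A\ltimes Z)=C_0(A^*_Z)$. Let $\spe\in KK(C_0(A^*_Z),C_0(T^*M_0))$ be the deformation class of the space $A^*_{\cZ}$.

\begin{definition}\label{def.top}
The topological index $\ind_t:K^*(A^*)\to K_*^{\orb}(T_M)$ is
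\[
\ind_t(\sigma)=t\circ\spe\circ[\varphi_A]\circ(\sigma\otimes1).
\]
\end{definition}

Suppose that $M$ is compact. Then $\fA(M)$ maps into $\cD$, and we obtain a class $\tau^*\in KK(\fA(M),C_0(Z))$. On the corner $C_0(T_M)$ it is the pull-back by the proper map $\tau:Z\to T_M$, $(x,s)\mapsto s$. Composing $\tau^*$ with the deformation class of $\cZ$ gives $\Log^*\in KK(\fA(M),C_0(M_0))$. Let $\Log_*$ be the induced map in $K$-homology.

The Poincar\'e duality isomorphism $\PD:K^*(A^*)\to K_*(M_0)=K_*(M,\partial M)$ of \cite{Kas} is given by multiplication by $\sigma$, followed by $t$. The multiplication $C_0(A^*)\otimes C_0(\cZ)\to C_0(A^*_{\cZ})$ commutes with the evaluations at $u=0$ and $u=1$. Hence
\begin{equation}\label{eq.Log}
\ind_t=\Log_*\circ\PD .
\end{equation}

\section{The duality isomorphism}\label{s.dual}

Over $u>0$, the groupoid $G\ltimes\cZ$ is $(M_0\times M_0)\times(0,1]$. Let $\delta\in KK(C^*(G\ltimes Z),\C)$ be its deformation class. We define
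\[
\Theta=\Theta_M:K_*(C^*(M))\to K_*^{\orb}(T_M),\qquad
\Theta(a)=\delta\circ[\varphi_G]\circ(a\otimes1).
\]
The rescaling by $u$ is analogous to the one used for open cones in coarse geometry \cite{HR}. We shall prove that $\Theta$ is an isomorphism by removing one face at a time.

\subsection{Pairings of extensions}

\begin{lemma}\label{l.pair}
Let $I\subset B$ and $I'\subset B'$ be ideals in separable nuclear $C^*$-algebras. Let $\varphi:B\otimes B'\to D$ be a homomorphism vanishing on $I\otimes I'$, and let $\delta\in KK(D,\C)$. If two of the induced maps
\[
K_*(I)\to KK_*(B'/I',\C),\quad K_*(B)\to KK_*(B',\C),\quad K_*(B/I)\to KK_*(I',\C)
\]
are isomorphisms, so is the third.
\end{lemma}

\begin{proof}
By the Five Lemma, it suffices to show that these maps commute up to sign with the two six-term sequences. Only the boundary maps $\partial$ and $\partial'$ need attention. The homomorphism $\varphi$ factors through $(B\otimes B')/(I\otimes I')$. This algebra is an extension of $B/I\otimes B'/I'$ by the ideal
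\[
(I\otimes B'/I')\oplus(B/I\otimes I').
\]
Dividing by each summand in turn shows that the boundary class of this extension is $(\partial\otimes1,1\otimes\partial')$. Its composition with the inclusion of the ideal is zero. Therefore $\varphi\circ(\partial\otimes1)=-\varphi\circ(1\otimes\partial')$, as required.
\end{proof}

\subsection{The contribution of a face}
Let $F$ be a face of maximal codimension $k$, and let $U=M\smallsetminus F$. An element of $J_F$ vanishes on $Z$ outside the open invariant set
\[
\Omega=\{(x,s):x\in F,\ s\in C_x^\circ\}.
\]
So $\varphi_G$ vanishes on $C^*(U)\otimes J_F$, and we obtain a map $\Theta_F:K_*(C^*(G|_F))\to KK_*(J_F,\C)$.

\begin{proposition}\label{p.face}
The map $\Theta_F$ is an isomorphism.
\end{proposition}

\begin{proof}
Write $W=W_F$, $Y=\wt F$, $V=\R^k$, $C^\circ=(0,\infty)^k$, and $H=H_x$, so that $\Omega=(Y\times C^\circ)/W$. By \eqref{eq.GF} and \eqref{eq.action}, the homomorphism induced by $\varphi_G$ is the exterior product
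\[
\big(\cK(L^2Y)\otimes C_0(V^*)\big)^W\otimes C_0(C^\circ,\End H)^W\to
\big(\cK(L^2Y\otimes H)\otimes C_0(C^\circ\times V^*)\big)^W .
\]
Both $L^2Y$ and $H$ contain the regular representation of $W$. So on $K$-theory this is the product $K_W^*(V^*)\otimes K_W^*(C^\circ)\to K_W^*(C^\circ\times V^*)$.

We next compute $\delta$ on the last group. Let
\[
\mathcal T=\{(s,v,u)\in C^\circ\times V\times[0,1]:\ s+uv\in C^\circ\}
\]
be the tangent groupoid of $C^\circ$. Choose a tubular neighborhood $(Y\times[0,1)^k)/W\subset M$ of $F$ \cite{Douady}. Setting $\rho=e^{-s/u}$ for $u>0$ extends the inclusion $\Omega\subset Z$ to an open embedding $\Omega\times[0,1]\to\cZ$. Setting also $\lambda=-v$, we obtain from \eqref{eq.action} a groupoid morphism
\[
\kappa:(Y\times Y\times\mathcal T)/W\to G\ltimes\cZ .
\]
It is injective on units and is a local homeomorphism. Summation over its fibers is therefore a $*$-homomorphism of convolution algebras. It decreases the $L^1$-norms, so it extends to the full $C^*$-algebras.

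At $u=0$ this homomorphism is the inclusion of $C^*(G\ltimes\Omega)$. At $u=1$ it restricts a $W$-invariant compact operator on $L^2(Y\times C^\circ)$ to the invariant vectors. Let $\beta\in KK^W(C_0(C^\circ\times V^*),\C)$ be the equivariant deformation class of $\mathcal T$. It follows that the pairing defined by $\Theta_F$ is
\begin{equation}\label{eq.pair}
K_W^j(V^*)\times K_W^j(C^\circ)\to\Z,\qquad(\xi,\eta)\mapsto\dim\beta(\xi\times\eta)^W,
\end{equation}
where we take the multiplicity of the trivial representation in $\beta(\xi\times\eta)\in R(W)$.

Now $C^\circ$ is equivariantly diffeomorphic to $V$. By equivariant Bott periodicity \cite{AS,Kas}, the index class $\beta$ is invertible. Thus $\xi\mapsto\beta\circ(\xi\otimes1)$ is an isomorphism
\[
K_W^*(V^*)\to KK_*^W(C_0(C^\circ),\C)=KK_*(C_0(C^\circ)\rtimes W,\C).
\]
The groups $K_W^*(V)$ are finitely generated and free, being the $K$-groups of the finite dimensional graded algebra $\mathrm{Cliff}(V)\rtimes W$ \cite{Kar}. By the UCT, the target above is $\Hom(K_W^*(C^\circ),\Z)$, and the isomorphism is the one given by \eqref{eq.pair}. The UCT also gives $KK_*(J_F,\C)=\Hom(K_W^*(C^\circ),\Z)$. Hence $\Theta_F$ is an isomorphism.
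\end{proof}

\begin{proposition}\label{p.iso}
The map $\Theta_M$ is an isomorphism.
\end{proposition}

\begin{proof}
We use induction on the number of faces. If there is only one, this is Proposition \ref{p.face}. Otherwise let $F$ and $U$ be as above. We have $G(U)=G|_U$, and the space $\cZ$ of $U$ is an open invariant subset of that of $M$. The two spaces agree for $u>0$. So the map $K_*(C^*(U))\to KK_*(\fA(U),\C)$ induced by $\varphi_G$ and $\delta$ is $\Theta_U$. Now apply Lemma \ref{l.pair} to $C^*(U)\subset C^*(M)$ and $J_F\subset\fA(M)$, using Lemma \ref{l.ext} and Proposition \ref{p.face}.
\end{proof}

\section{The index theorem}\label{s.main}

It remains to compare the two indices.

\begin{proposition}\label{p.comm}
We have $\delta\circ[\varphi_G]\circ(\ind_a\otimes1)=t\circ\spe\circ[\varphi_A]$.
\end{proposition}

\begin{proof}
Let $\ind_Z$ be the deformation class of $G^{\tan}\ltimes(Z\times[0,1])$. The homomorphism $\varphi_{G^{\tan}}$ commutes with the evaluations in the parameter $h$ of the tangent groupoid. It restricts to $\varphi_A$ at $h=0$ and to $\varphi_G$ at $h=1$. Hence
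\[
[\varphi_G]\circ(\ind_a\otimes1)=\ind_Z\circ[\varphi_A].
\]

Consider the groupoid $G^{\tan}\ltimes(\cZ\times[0,1])$, which is fibered over the square with coordinates $(h,u)$. The deformation classes of its four edges are
\[
\ind_Z\ \ (u=0),\qquad\delta\ \ (h=1),\qquad\spe\ \ (h=0),\qquad t\ \ (u=1).
\]
The last identification is the Atiyah--Singer theorem for $M_0$. The groupoid is a product in $u$ over $u>0$, and its restriction to $u=0$ is a product in $h$ over $h>0$. So the evaluation $e_{0,0}$ is a $KK$-equivalence. Both $\delta\circ\ind_Z$ and $t\circ\spe$ are then equal to $e_{1,1}\circ e_{0,0}^{-1}$, and the result follows.
\end{proof}

\begin{theorem}\label{thm.main}
Let $M$ be a connected manifold with corners with finitely many faces. Then $\Theta:K_*(C^*(M))\to K_*^{\orb}(T_M)$ is an isomorphism, and
\[
\Theta\circ\ind_a=\ind_t .
\]
If $M$ is compact, the diagram \eqref{diag} commutes.
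\end{theorem}

\begin{proof}
Combine Propositions \ref{p.iso} and \ref{p.comm} with Equation \eqref{eq.Log}.
\end{proof}

\begin{remark}
For embedded faces, $\Theta$ carries the topological index of \cite{MN} to $\ind_t$, since that index equals $\ind_a$. A classifying space in the sense of \cite{MN} has simply connected faces, and a closed embedding of manifolds with corners preserves the monodromy of local hyperfaces. So such a space cannot exist if some $W_F$ is non-trivial.
\end{remark}

\section{A cohomological formula}\label{s.formula}

In this section $M$ is compact. A \emph{co-orientation} of a face $F\ni x$ is a $W_F$-invariant orientation of $C_x$. A real \emph{conormal chain} is a linear combination of co-oriented faces, where reversing the co-orientation changes the sign. The boundary of $F$ is the sum of the faces corresponding to the facets of $C_x$, with the boundary orientations. Faces that cannot be co-oriented are omitted. For embedded faces this is the complex of \cite{Bunke,CL1}, up to sign conventions.

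A \emph{form on $T_M$} is a family $\omega=(\omega_x)$ of smooth compactly supported forms on the cones $C_x$, compatible with the chart inclusions. Put $I(\omega)(F)=\int_{C_x}\omega_x$. By Stokes' theorem, $I$ is a chain map to the conormal cochains. It is surjective and is a quasi-isomorphism, and both complexes compute $H_c^*(T_M;\R)$. This is de Rham's theorem for $T_M$. It follows by induction as in Lemma \ref{l.ext}, because $H_c^*(C_x^\circ;\R)^{W_F}$ is $\R$, in top degree, if $F$ is co-orientable and is zero otherwise.

Let $\fA^\infty\subset\fA(M)$ consist of the families that are smooth and compactly supported on each cone. It is stable under holomorphic functional calculus. To see that it is dense, replace $f_x(s)$ by
\[
\int f_x\big((s-w)_+\big)\prod_i\eta(w_i)\,dw,
\]
where $\eta$ is a smooth probability density supported in $(0,\varepsilon)$, and multiply by a cut-off function of $\sum s_i$. So each $y\in K_0(\fA(M))$ is represented by a smooth projection minus its scalar part. The Chern--Weil formula, with the trace of $\End H_x$, gives a closed form $\ch(y)$ on $T_M$.

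Orient $T^*M_0$ so that the Atiyah--Singer formula reads $t(\xi)=\int\ch(\xi)\Td(TM_0\otimes\C)$. This orients $A^*_{\cZ}$ and $A^*_Z$. If $F$ is co-oriented, orient $A^*|_F$ so that $A^*|_F\times C_x$ is positively oriented in $A^*_Z$. For $\sigma\in K^0(A^*)$, let $\alpha$ be any closed compactly supported smooth form on $A^*$ representing $\ch(\sigma)\Td(A\otimes\C)$. Put
\[
c(\sigma)=\sum_F\Big(\int_{A^*|_F}\alpha\Big)F,
\]
where the sum is over the co-orientable faces.

\begin{theorem}\label{thm.formula}
The chain $c(\sigma)$ is a cycle, and
\[
\langle\Theta(\ind_a\sigma),y\rangle=\langle I(\ch y),c(\sigma)\rangle\qquad\text{for all }y\in K_0(\fA(M)).
\]
Thus $[c(\sigma)]$ is the Chern character of the image of the index in $K_0(T_M)$. Moreover, $\ind_a\sigma$ is a torsion class if and only if $c(\sigma)$ is a boundary.
\end{theorem}

\begin{proof}
The space $Z$ is the union of the pieces $(\wt F\times C_x)/W_F$. By Fubini's theorem, every form $\omega$ on $T_M$ satisfies
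\begin{equation}\label{eq.fubini}
\int_{A^*_Z}\alpha\wedge\tau^*\omega=\langle I(\omega),c(\sigma)\rangle .
\end{equation}
A face that is not co-orientable contributes zero, because $\omega_x$ is $W_F$-invariant. The left side vanishes when $\omega$ is exact, since $A^*_Z$ is an oriented piecewise smooth manifold without boundary. As $I$ is surjective, $c(\sigma)$ is a cycle.

The space $A^*_{\cZ}$ is an oriented cobordism from $A^*_Z$ to $T^*M_0$. Theorem \ref{thm.main} and the Atiyah--Singer formula therefore give
\[
\langle\Theta(\ind_a\sigma),y\rangle=\int_{A^*_Z}\alpha\wedge\ch(\tau^*y),\qquad\tau^*y\in K^0(Z).
\]

We claim that $\ch(\tau^*y)$ may be replaced here by the form $\tau^*\ch(y)$. Let $\cD^\infty\subset\cD$ consist of the compactly supported sections that are locally restrictions of smooth functions on $O\times C_x$. It is dense, is stable under holomorphic functional calculus, and contains the image of $\fA^\infty$. The transition maps of $\cD$ are constant. So, by Stokes' theorem, the expressions
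\[
\int_{A^*_Z}\alpha\wedge\tr(a_0\,da_1\cdots da_{2j})
\]
are well defined cyclic cocycles on $\cD^\infty$. Hence integrating the Chern--Weil form against $\alpha$ is a homomorphism on $K_0(\cD)$. On the corner $C_0(Z)$ this homomorphism is $\zeta\mapsto\int\alpha\wedge\ch(\zeta)$. The inclusion of that corner is an isomorphism in $K$-theory, so the claim follows. Equation \eqref{eq.fubini} now gives the formula.

The Chern characters of the classes $y\in K^0(T_M)$ span $H_c^{\mathrm{ev}}(T_M;\R)$, and $c(\sigma)$ has even degree. This identifies $[c(\sigma)]$, and shows that it vanishes if the index is torsion. Conversely, if $c(\sigma)$ is a boundary, the index pairs trivially with all of $K_0(\fA(M))$. It is then torsion by the UCT.
\end{proof}

No eta invariants or Fredholm indices of faces appear in $c(\sigma)$, in contrast with the integral cycles of \cite{Bunke,CL2}. The price is that the formula does not detect torsion.

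\section{Invertible and Fredholm perturbations}\label{s.perturb}

In this section $M$ is compact and $n\ge2$. Let $\cV$ be the set of vertices, and put $M'=M\smallsetminus\cV$ and $B=C^*(M')$. We consider operators of order zero in the calculus of $G$ \cite{Mon}, acting from $L^2(M_0;E_0)$ to $L^2(M_0;E_1)$. Here $E_0$ and $E_1$ have rank $N\ge1$, and $L^2$ is taken for a metric on $A$.

\subsection{Two lemmas}

\begin{lemma}\label{l.faithful}
The representation $\pi$ of $C^*(M)$ on $L^2(M_0)$ is faithful.
\end{lemma}

\begin{proof}
Fix $x\in M$. Choose $x_j\to x$ in $M_0$ so that, for $i\ne l$, the ratio $\rho_i(x_j)/\rho_l(x_j)$ tends to $0$ or to $\infty$. By \eqref{eq.chart}, the only cluster point in $G$ of the units $x_j$ is the unit $x$. Therefore $f(x_j)\to f(x)$ for all $f\in C_c(G)$.

Apply this to $f=\xi^*a^*a\xi$ and to $f=\xi^*\xi$, with $a,\xi\in C_c(G)$. It shows that the regular representation $\pi_x$ satisfies $\|\pi_x(a)\|\le\|\pi(a)\|$. By \eqref{eq.GF}, $\pi_x$ is faithful on $C^*(G|_F)$ when $x\in F$. Removing faces of maximal codimension one at a time, we see that an element of $\ker\pi$ is zero.
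\end{proof}

Let $\cE_i$ be the Hilbert $B$-module of sections of $r^*E_i$ over $G(M')$, where $r$ is the range map. The next lemma rests on stability, which is the idea used in \cite{NT,MN}; compare also \cite{DS}.

\begin{lemma}\label{l.stable}
Let $Q:\cE_0\to\cE_1$ be invertible modulo compact operators, with index zero in $K_0(B)$. Then a compact perturbation of $Q$ is invertible.
\end{lemma}

\begin{proof}
The algebra $\cK(\cE_i)$ has a finite composition series, with one subquotient for each face $F$ of $M'$. Since $\dim F>0$ and $W_F$ acts freely on $\wt F$, this subquotient is $(C_0(\R^k)\rtimes W_F)\otimes\cK$. Consequently $\cK(\cE_i)$ has finite nuclear dimension \cite{WZ}, no non-zero unital quotient, and no non-zero bounded trace. By a theorem of Robert \cite{Robert}, a $\sigma$-unital $C^*$-algebra with these three properties is stable. So $\cE_i\simeq\ell^2\otimes\cE_i$. As $\cE_i$ is full and countably generated, it is isomorphic to $\mathcal H=\ell^2\otimes B$ \cite[Ch.~7]{Lance}.

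The index identifies $K_1(\mathcal L(\mathcal H)/\cK(\mathcal H))$ with $K_0(B)$. Thus, modulo compact operators, $Q\oplus1_{\mathcal H}$ lies in the identity component of the invertible elements, and it lifts to an invertible operator.

It remains to remove the summand $1_{\mathcal H}$. For large $m$, the operator $Q$ is bounded below on the submodule $\mathcal F\simeq\mathcal H$ on which the first $m$ coordinates vanish. Then $Q\mathcal F$ is complemented, and $Q$ is triangular with an invertible entry $\mathcal F\to Q\mathcal F$. Up to invertible factors, $Q$ is therefore of the form $Q_1\oplus1_{\mathcal H}$. Since $\mathcal H\oplus\mathcal H\simeq\mathcal H$, the operators $Q$ and $Q\oplus1_{\mathcal H}$ agree up to invertible factors.
\end{proof}

\subsection{The criterion}
Let $\overline{A}{}^*$ be the radial compactification of $A^*$, let $S^*A$ be its sphere bundle at infinity, and put $X=S^*A\cup\overline A{}^*|_{\cV}$. A \emph{filling} of an elliptic symbol $\sigma$ is an extension of $\sigma$ to an isomorphism $\hat\sigma:E_0\to E_1$ over $X$. It defines a class
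\[
[\hat\sigma]\in K^0(\overline A{}^*,X)=K^0(A^*|_{M'}).
\]
If $\cV$ is empty, then $\sigma$ is its own unique filling.

\begin{theorem}\label{thm.perturb}
Let $P$ be an elliptic operator of order zero with symbol $\sigma$. The following are equivalent.
\begin{enumerate}
\item[(a)] $P+R$ is invertible for some $R\in\Psi^{-\infty}(G;E_0,E_1)$.
\item[(b)] $\sigma$ has a filling $\hat\sigma$ with $\ind_t[\hat\sigma]=0$ in $K_0^{\orb}(T_{M'})$.
\end{enumerate}
If $\partial M\neq\emptyset$, they are also equivalent to
\begin{enumerate}
\item[(c)] $P+R$ is Fredholm for some $R\in\Psi^{-\infty}(G;E_0,E_1)$.
\end{enumerate}
If $\cV=\emptyset$ or $2N\ge n$, then {\rm(a)} and {\rm(b)} are equivalent to
\begin{enumerate}
\item[(d)] $\ind_t[\sigma]=0$ in $K_0^{\orb}(T_M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm.main}, applied to $M$ and to $M'$, we may replace $\ind_t$ by $\ind_a$.

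Let $\overline\Psi$ be the closure of the operators of order zero. At a vertex $v$ the groupoid restricts to $\R^n$, and an element of $\overline\Psi$ restricts to a Fourier multiplier that is continuous on $\overline A{}^*_v$. The principal symbol and these multipliers identify $\overline\Psi/\cK(\cE_0,\cE_1)$ with $C(X;\Hom(E_0,E_1))$.

Suppose that the image of $Q\in\overline\Psi$ is a filling $\hat\sigma$. Then
\begin{equation}\label{eq.refined}
\ind(Q:\cE_0\to\cE_1)=\ind_a[\hat\sigma]\in K_0(B).
\end{equation}
Indeed, both sides are invariant under homotopies of invertible sections over $X$. Contract each ball $\overline A{}^*_v$ to its center and extend the homotopy to $X$. After a further small deformation, $\hat\sigma$ is independent of the covector near $\cV$. We may then take $Q$ to be a bundle isomorphism near $\cV$, and \eqref{eq.refined} is the usual description of the analytic index of $M'$.

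Assume (b), and lift $\hat\sigma$ to $Q\in\overline\Psi$. By \eqref{eq.refined} and Lemma \ref{l.stable}, we may choose $Q$ invertible on $\cE_0$, and hence on $L^2$. The difference $Q-P$ has zero principal symbol, so it is a norm limit of smoothing operators. Invertibility is an open condition, so (a) holds. Clearly (a) implies (c).

Suppose that $P+R$ is Fredholm. By Lemma \ref{l.faithful}, it is invertible modulo the ideal of $\overline\Psi$ corresponding to $M_0$. So it defines a filling $\hat\sigma$. By \eqref{eq.refined}, $\ind_a[\hat\sigma]$ is the image of the Fredholm index under $\Z=K_0(C^*(M_0))\to K_0(B)$. This image is zero in case (a). If $\partial M\ne\emptyset$, choose a hyperface $F_1$, which lies in $M'$ because $n\geq2$. The map then factors through $K_0(C^*(M_0\cup F_1))\simeq K_0([0,\infty))=0$. So (b) follows in case (c) too.

The analytic index is a morphism between the six-term sequences of the pair $(M,\cV)$, and it is an isomorphism over $\cV$. In particular (b) implies (d), and the two coincide if $\cV=\emptyset$.

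Finally, assume (d) and $2N\ge n$. Each restriction $\sigma_v$ is then zero in $K^0(A_v^*)=\pi_{n-1}(U)$. The inclusion $U(N)\to U$ is $2N$-connected, so $\sigma_v$ is null-homotopic and a filling exists. By exactness, its index is the boundary of an element of
\[
K^1(A^*|_{\cV})=\bigoplus_v\pi_n(U).
\]
Multiplying the filling over $v$ by a map $(D^n,S^{n-1})\to(U(N),1)$ changes $[\hat\sigma]$ by the boundary of the class of that map. Since $\pi_n(U(N))\to\pi_n(U)$ is onto, we can make the index zero.
\end{proof}

\begin{remark}
If $2N<n$, the group $\pi_n(U(N))$ is finite and maps to zero in $\pi_n(U)$. So all fillings have the same class, and (b) may be tested on any one of them.
\end{remark}

\begin{example}
The bound $2N\ge n$ is sharp for every $N\ge2$. Let $n=2N+1$ and $M=[0,1]^n$. Then $T_M=\R^n$, so $K_0(C^*(M))=0$ and (d) always holds. Take a symbol that is independent of the base point and represents a non-zero element of $\pi_{2N}(U(N))=\Z/N!$ \cite{Bott}. It has no filling. An operator $P$ with this symbol has no Fredholm smoothing perturbation, although $P\oplus1$, of rank $N+1$, has an invertible one.
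\end{example}

\section{Construction of an orbifold obstruction}\label{s.example}

We now show that the underlying space of $T_M$ does not suffice to detect the index.

\begin{theorem}\label{thm.example}
There is a compact connected manifold with corners $M$ of dimension $12$ with $K_*(T_M)=0$ that carries an elliptic operator $P$ with non-zero index. No smoothing perturbation of $P\oplus1_E$ is Fredholm, for any bundle $E$.
\end{theorem}

\begin{proof}
The manifold will be $M=M_1\times M_2\times[-1,1]$. The space $\cZ$ of $[-1,1]$ is homeomorphic to $\R\times[0,1]$, by a map that commutes with the reflection and is the identity on a prescribed compact symmetric subinterval of the interior. For the manifolds below we may therefore identify $Z$ with the interior, and $\Log^*$ with $\tau^*$. We write $Z_i$ and $T_i$ for the spaces attached to $M_i$.

\emph{The first factor.} Let $M_1=(S^2\times[-1,1]^2)/W$, where $W=\Z/2$ acts antipodally on the sphere and exchanges the coordinates of the square. Then $Z_1=(S^2\times\R^2)/W$, and $T_1=\R^2/W$ is a closed half-plane. The corner $F$ over $(1,1)$ is $\R P^2$, with monodromy $W$.

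We have $K_1(J_F)=K_W^0(\R_{\mathrm{sgn}})=\Z$, and a generator restricts to $1-\mathrm{sgn}$ at the origin. Let $y\in K_1(\fA(M_1))$ be the image of this generator. The space $Z_1$ is the product of $\R$ with the total space of the tautological line bundle $L\to\R P^2$. After desuspension, $\tau^*y$ restricts on the zero section to $\pm(1-L\otimes\C)$. This is the element of order two in $K^0(\R P^2)=\Z\oplus\Z/2$. Hence $\tau^*y$ is not divisible by $2$.

\emph{The second factor.} Start with $(S^4\times[-1,1]^3)/\pm1$. Its tangent bundle is stably $8L$, so it is a spin manifold of dimension $7$. Surgeries in the interior make it $2$-connected \cite{Milnor}; let $M_2$ be the result. It has no monodromy, because $-1$ preserves no proper face of the cube. The space $T_2=\R^3/\pm1$ is the open cone over $\R P^2$. So $K^1(T_2)=\Z/2$, with generator $w$.

Outside a compact set, define $j:T_2\to Z_2$ by $[v]\mapsto[(v/|v|,v)]$, using $S^2\subset S^4$. Since $Z_2$ is $2$-connected, $j$ extends to a proper map on all of $T_2$. The composition $\tau\circ j$ is properly homotopic to the identity. Indeed, one uses the linear homotopy near infinity and the contractibility of $T_2$ elsewhere.

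\emph{The product.} The space $T_M=T_1\times T_2\times\R$ has a closed half-line as a factor, so $K_*(T_M)=0$. Use the same $\nu$ for all the factors. Since $H(S\sqcup S')=H(S)\otimes H(S')$, there is an exterior product on the algebras $\fA$, compatible with $\tau^*$. Let $b$ generate $K^1(\R)$, and put
\[
z=y\times w\times b\in K_1(\fA(M)).
\]
Then $2z=0$. The pull-back of $\tau^*z$ by $1\times j\times1$ is $\tau^*y\times w\times b$. This is non-zero by the K\"unneth theorem, because $\tau^*y$ is not divisible by $2$.

So $\Log^*$ is non-zero on the torsion subgroup of $K_1(\fA(M))$. By naturality of the UCT, $\Log_*$ is non-zero on $\Ext(K^1(M_0),\Z)\subset K_0(M,\partial M)$. By \eqref{diag}, some $\sigma\in K^0(A^*)$ has non-zero index. Let $P$ be an elliptic operator whose symbol represents $\sigma$. As $M$ has no vertices, the last assertion follows from Theorem \ref{thm.perturb}.
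\end{proof}

\end{document}
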